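# Persistence of minimal submanifolds with non-isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlotto, Li and Wang proved that certain minimal submanifolds with isolated conical singularities persist under all small changes of the ambient metric. We extend their theorem, with the same multiplicity bounds, to singular sets of positive dimension. We also replace their two rigidity hypotheses by integrability hypotheses, and we need the metrics to be close only in $C^3$. As an application, for $n\ge3$ and $N\ge n+2$, every nearly round $S^N$ contains $n$-dimensional stationary varifolds whose singular set is a smooth $(n-3)$-sphere.

## 1. Introduction

Throughout, $(M,\bar g)$ is a closed smooth Riemannian $N$-manifold, isometrically embedded in some $\mathbb R^{N'}$. For a closed manifold $B$, let $LSN(B)$ be the least number of critical points of a smooth function on $B$. Let $MN(B)$ be the same number for Morse functions.

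### Known results

White [Wh] proved that nondegenerate families of smooth closed minimal submanifolds persist when the metric is perturbed. The best singular version I know is Theorem A of Carlotto–Li–Wang [CLW2]. It concerns an $n$-dimensional minimal submanifold $\Sigma$ with *isolated* singularities, whose tangent cones have multiplicity one and smooth links. It assumes:

1. each link has Morse index $N$, and all its Jacobi fields come from rotations;
2. all Jacobi fields of $\Sigma$ come from the isometry group $G$ of $\bar g$.

The conclusion is that every nearby metric admits at least $LSN(G/G_\Sigma)$, and generically at least $MN(G/G_\Sigma)$, minimal submanifolds modelled on $\Sigma$. Here $G_\Sigma$ is the stabilizer, and "nearby" refers to the $C^{n+9}$ topology or a finer one.

There are two related results on non-isolated singularities. For links as in (1), Mazzeo and Parker [MP] perturb the boundary data of $S^1\times(\text{truncated cone})$ in a fixed flat metric. They meet a loss of derivatives and use the Nash–Moser theorem. For $n\ge3$ and $N\ge n+2$, Liu [Li] finds open sets of metrics in which mod 2 area minimizers have singular sets of Hausdorff dimension at least $n-3$. That theorem bounds the dimension of these sets but does not describe their structure.

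### Definitions

For a function $w$ on $(0,r_0)\times Z$, with $Z$ compact, write $w=\mathcal O(r^\tau)$ if $w$ and all its iterated derivatives by $r\partial_r$ and by smooth vector fields on $Z$ are $O(r^\tau)$.

An **edge submanifold** is a compact set $\Sigma=\Sigma^\circ\sqcup S\subset M$ with the following properties.

- $\Sigma^\circ$ is a smooth embedded $n$-manifold, and $S$ is a closed smooth submanifold, possibly empty.
- Each component of $S$ has a dimension $k$ with $m:=n-k\ge3$. The number $k$ may depend on the component.
- Identify a neighbourhood of $S$ with part of its normal bundle $E$ by the exponential map. There is a compact smooth subbundle $Z\to S$ of the unit sphere bundle whose fibres $\Gamma_y$, the *links*, are closed $(m-1)$-manifolds. No link is a single great sphere. Near $S$, the set $\Sigma^\circ$ is parametrized by
$$(r,\theta)\mapsto r\theta+w(r,\theta)\in E_y,\qquad \theta\in\Gamma_y,\quad w=\mathcal O(r^{1+\delta}),\tag{1}$$
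where $0<\delta<1$ and $w$ is normal to the cone $C_y$ over $\Gamma_y$.

We call $\Sigma$ *minimal* if $\Sigma^\circ$ is. Then the links are minimal and, by a cutoff argument, $\Sigma$ is a stationary varifold. Its singular set is $S$, and its tangent cone at $y\in S$ is $T_yS\times C_y$. Our hypothesis on the links is:

> **(L)** Each $\Gamma_y\subset\mathbb S^{N-k-1}$ has Morse index $N-k$. It is also *integrable*: each of its Jacobi fields is the velocity of a path of minimal submanifolds of the sphere.

A family $(\Sigma_b)_{b\in B}$ is **smooth** if near each $b_0$ it has a *trivialization*. This is a smooth family of diffeomorphisms $\iota_b:\Sigma_{b_0}^\circ\to\Sigma_b^\circ$ which for small $r$ have the form $(r,\theta)\mapsto(r,\zeta_b\theta)$. Here $\zeta_b:Z_{b_0}\to Z_b\subset TM$ is a smooth family of fibre-preserving diffeomorphisms. We require $w_b(r,\zeta_b\theta)$ and all its $b$-derivatives to be $\mathcal O(r^{1+\delta})$, locally uniformly in $b$.

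The family is **nondegenerate** if its members are minimal and pairwise distinct, and $\partial_b\mapsto(\partial_b\iota_b)^\perp$ is an isomorphism from $T_bB$ onto the space $K_b$ of bounded Jacobi fields on $\Sigma_b^\circ$.

Finally, $\Sigma'$ is **$\varepsilon$-close** to $\Sigma$ if there is a homeomorphism $F:\Sigma\to\Sigma'$ such that:

- $F$ restricts to diffeomorphisms of the regular parts and of the singular parts;
- $F-\mathrm{id}$ has Lipschitz norm at most $\varepsilon$;
- the link at $F(y)$ is congruent to a normal graph over $\Gamma_y$ of $C^2$ norm at most $\varepsilon$.

### New results

**Theorem 1.** *Let $(\Sigma_b)_{b\in B}$ be a smooth nondegenerate family of edge submanifolds of $(M,\bar g)$ satisfying (L), with $B$ a closed manifold. There are a constant $C$ and a $C^3$-neighbourhood $\mathcal U$ of $\bar g$ in the space of smooth metrics with the following properties.*

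*(a) Every $g\in\mathcal U$ admits at least $LSN(B)$ distinct minimal edge submanifolds, each $C\|g-\bar g\|_{C^3}$-close to some $\Sigma_b$. In particular their singular sets are smooth.*

*(b) For $g$ in a $C^\infty$-open and dense subset of $\mathcal U$, there are at least $MN(B)$ of them.*

*If all Jacobi fields of the original links come from rotations, the new links are congruent to the original ones.*

Theorem A of [CLW2] is the case where $k=0$, the links are rigid and $B=G/G_\Sigma$; see §6. The main gain is that $k$ is arbitrary.

The other two hypotheses are also strictly weaker. Two disjoint great $(m-1)$-spheres in $\mathbb S^{2m-1}$ satisfy (L) but are not rigid. The closed geodesics of a non-round Zoll sphere form a nondegenerate family that is not an isometry orbit. However, the only *connected* links I know that satisfy (L) are the Veronese planes below.

**Corollary 2.** *Let $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$ have real dimension $d$, and let $C_{\mathbb K}\subset\mathbb R^{3d+2}$ be the cone over the Veronese $\mathbb{KP}^2$. For all $k\ge0$ and $N\ge k+3d+2$, Theorem 1 applies to the $O(N+1)$-orbit of*
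$$\Sigma=(\mathbb R^{k+1}\times C_{\mathbb K}\times\{0\})\cap\mathbb S^N .$$

*In particular, let $n\ge3$ and $N\ge n+2$. Every smooth metric $C^3$-close to the round metric on $S^N$ admits at least $\lfloor N/2\rfloor$ stationary $n$-varifolds whose singular set is a smooth $(n-3)$-sphere, with tangent cone $\mathbb R^{n-3}\times C_{\mathbb R}$ at each singular point. Generically there are at least $\frac{(N-4)^2}{6}\binom{N-4}{n-2}$.*

These explicit counts are only lower bounds for $LSN(B)$ and $MN(B)$. The examples of [CLW2] are those with $k=0$ and $N=3d+2$.

Call $\Sigma$ *observable* if, for every $\varepsilon>0$, every $C^\infty$-neighbourhood of $\bar g$ contains a nonempty open set of metrics each admitting a minimal edge submanifold $\varepsilon$-close to $\Sigma$.

**Corollary 3.** *Every minimal edge submanifold satisfying (L) is observable, with no assumption on its own Jacobi fields. If $S$ is finite and the links are integrable, then $\Sigma$ is observable if and only if every link has index $N$.*

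### Method

We move the singular set by a $C^{1,\alpha}$ section and change the links by a $C^{0,\alpha}$ section. At distance $r$ from $S$, both sections are mollified at scale $r$. With this choice no derivatives are lost, and the ordinary implicit function theorem applies.

Scale-dependent smoothing is classical in extension theory and free boundary problems, and Parker [Pa] uses a related device for $\mathbb Z_2$-harmonic spinors. Our linear theory combines Campanato iteration with separation of variables on cylinders, as in Simon [Si2]. The finite-dimensional reduction follows [Wh] and [CLW2]. From [CLW2] I also take the linear adjustment of the cones and the argument for distinctness. Smoothness of the new singular set comes from Angenent's parameter trick [An].

## 2. Preliminaries

In §§2–5 we assume (L). We usually omit the parameter $b$.

### Links

Let $J_y$ be the Jacobi operator of $\Gamma_y$, with the sign that makes it bounded below. Put $\Lambda_y=J_y+m-1$ and $\mathcal K_y=\ker J_y$. The Jacobi operator of the cylinder $\mathbb R^k\times C_p$ is
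$$L_0=\Delta_y+\partial_r^2+\frac{m-1}{r}\partial_r-\frac{\Lambda_p}{r^2}.$$

For $v\in E_p$, the translation field $v^\perp$ lies in $\ker\Lambda_p$. The map $v\mapsto v^\perp$ is injective. Otherwise $C_p$ would be invariant under translation along a line, hence smooth at $0$, hence a plane.

So (L) says that the only eigenvalue of $\Lambda_p$ below $m-1$ is $0$, with eigenspace $\{v^\perp\}$.

**Lemma 4.** *The spaces $\mathcal K_y$ form a smooth vector bundle $\mathcal K\to S$. For small $a\in\mathcal K_y$ there is a normal field $\psi_y(a)=O(|a|^2)$ on $\Gamma_y$, smooth in all variables, such that the cone over $\{\theta+a(\theta)+\psi_y(a)(\theta)\}$ is minimal.*

*Proof.* Fix $y$. The implicit function theorem gives a unique small $\psi_y(a)\perp\mathcal K_y$ solving the minimal surface equation modulo $\mathcal K_y$. What remains is a real-analytic equation $\mathcal N(a)=0$, with $\mathcal N:\mathcal K_y\to\mathcal K_y$.

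By integrability, every vector of $\mathcal K_y$ is the initial velocity of a path in $\mathcal N^{-1}(0)$. Hence $\mathcal N$ cannot have a lowest nonzero homogeneous term, and $\mathcal N\equiv0$.

For $y'$ near $y$, the link $\Gamma_{y'}$ is congruent to a member of this family, so its nullity is at least $\dim\mathcal K_y$. Nullity is upper semicontinuous, so it is locally constant. Thus the projections onto $\mathcal K_y$ are smooth in $y$. The implicit function theorem with parameters and elliptic regularity give the smoothness of $\psi$. The same argument covers the parameter $b$. ∎

By compactness we may decrease $\delta$ so that all eigenvalues of $\Lambda_y$ above $m-1$ are at least some fixed
$$\mu>(1+\delta)(m-1+\delta).\tag{2}$$

For a positive symmetric endomorphism $q$ of $E_y$, set
$$\Theta(\theta;a,q)=q^{-1/2}\big(\theta+a(\theta)+\psi_y(a)(\theta)\big).$$
The cone over $\Theta(\Gamma_y;a,q)$ is minimal for the inner product $\langle q\,\cdot,\cdot\rangle$.

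### Function spaces

Near $S$ we use Fermi coordinates $(y,z)\in\mathbb R^k\times\mathbb R^{N-k}$ on $M$. A local trivialization of $Z$ gives coordinates $(y,r,\omega)$ on $\Sigma^\circ$, with $\omega$ in a fixed link. The frame
$$(e_i)=(\partial_y,\ \partial_r,\ r^{-1}\partial_\omega)$$
is uniformly comparable to an orthonormal frame.

Extend $r$ to a positive smooth function on $\Sigma^\circ$. The metric $r^{-2}\bar g$ on $\Sigma^\circ$ has bounded geometry. Define
$$C^{j,\alpha}_\tau=r^\tau\, C^{j,\alpha}(\Sigma^\circ,r^{-2}\bar g).$$
Normal fields are regarded as $\mathbb R^{N'}$-valued functions, and $(\cdot)^\perp$ is the orthogonal projection onto the normal bundle of $\Sigma^\circ$ in $M$. Since $m\ge3$, the function $r^{-2}$ is integrable on $\Sigma^\circ$.

We use a standard fact about composition. On $C^{0,\alpha}_0$ or $C^{0,\alpha}(S)$, the map $(\phi,A)\mapsto\phi\circ A$ is of class $C^\ell$ when $\phi$ ranges over $C^{\ell+1}$. For a fixed smooth $\phi$, it is smooth on every $C^{j,\alpha}_0$.

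### Smoothing

Let $f$ be a section of $E$, $\mathcal K$ or $\operatorname{Sym}E$. Use the normal connection on $E$ and $\operatorname{Sym}E$, and any connection on $\mathcal K$ that is smooth in $b$. Put
$$Rf(y,r)=\int_{T_yS}\varrho(v)\,\mathsf P f(\exp^S_y rv)\,dv .$$
Here $\mathsf P$ is parallel transport back to $y$, and $\varrho$ is a smooth radial bump function of integral one. If $k=0$, put $Rf=f$. Note that $RI=I$ for the identity section $I$ of $\operatorname{Sym}E$.

In coordinates and for small $r$, we have $Rf=\int\mathsf k(y,r,v)f(y+rv)\,dv$, with $\mathsf k$ smooth and compactly supported in $v$. Writing $\partial=(\partial_y,\partial_r)$, this gives
$$|\partial^jRf(y,r)|\le C_jr^{-j}\sup_{|y'-y|\le Cr}|f(y')|.$$
If $f$ is smooth, then $Rf$ is smooth and even in $r$, so $Rf-f$ is $r^2$ times a smooth section.

Now let $f\in C^{i,\alpha}$ with $i\in\{0,1\}$, and let $f_p$ be its Taylor polynomial of degree $i$ at $p$. Apply the first observation to $f-f_p$ and the second to $f_p$. We obtain
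$$|\partial^j(Rf-f_p)|\le C_j\,r^{i+\alpha-j}\|f\|_{C^{i,\alpha}}\qquad(|y-p|\le Cr,\ j\ge0).\tag{3}$$

In a trivialized family, each $b$-derivative of $R$ has a kernel of the same kind and maps smooth sections to $r^2$ times smooth sections. So the $b$-derivatives of $Rf$ also obey the bound on the right of (3).

## 3. The deformation map

For $0<\alpha\le\delta$, define
$$X=C^{1,\alpha}(S;E)\oplus C^{0,\alpha}(S;\mathcal K)\oplus C^{2,\alpha}_{1+\alpha},\qquad Y=C^{0,\alpha}_{\alpha-1},$$
where the weighted spaces consist of normal fields. Let $x=(\xi,a,u)\in X$ be small and let $g$ be close to $\bar g$.

Let $S_\xi\subset M$ be the graph of $\xi$. Regard $v\in E_y$ as a vertical vector at the point $\xi(y)$. Define $q=q(g,\xi)\in C^{0,\alpha}(S;\operatorname{Sym}E)$ by
$$\langle q(y)v,v\rangle=\min\{|v+t|_g^2:\ t\in T_{\xi(y)}S_\xi\}.$$
Thus $q(y)$ is a smooth function of $d\xi(y)$ and of the matrix $g(y,\xi(y))$. In Fermi coordinates, $\bar g_{zz}=I+O(|z|^2)$ and $\bar g_{yz}=O(|z|)$. Therefore
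$$q(\bar g,0)=I,\qquad D_\xi q(\bar g,0)=0.\tag{4}$$

Fix a cutoff $\chi(r)$ that equals $1$ near $r=0$ and has small support. Set
$$F_0(r,\theta)=r\theta+w+\chi\,\big[R\xi+r\big(\Theta(\theta;Ra,Rq)-\theta\big)\big]\in E_y,$$
and let $F_0$ be the inclusion elsewhere. With $\Pi$ the nearest-point projection onto $M$, define
$$F=\Pi(F_0+u),\qquad \mathfrak h(g,x)=H_g(F)^\perp,\qquad Tx=\chi\,(R\xi+rRa)^\perp+u.$$
Here $H_g(F)$ is the mean curvature vector of $F$ in the metric $g$.

In a trivialized family, we identify the bundles $E$ and $\mathcal K$ for nearby $b$ by smooth isomorphisms. We identify the normal bundles by projection. Then $X$ and $Y$ do not depend on $b$.

**Proposition 5.** *Let $\|g-\bar g\|_{C^3}$ and $\|x\|_X$ be small. For every $\ell\ge1$, with $g$ ranging in $C^{\ell+2}$, the maps*
$$(g,x,b)\mapsto F\in C^{2,\alpha}_0,\qquad (g,x,b)\mapsto dF\in C^{0,\alpha}_0,\qquad (g,x,b)\mapsto\mathfrak h\in Y$$
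*are of class $C^\ell$, where $dF$ is expressed in the frame $(e_i)$. Moreover $\mathfrak h(\bar g,0)=0$ and $D_x\mathfrak h(\bar g,0)=LT$, where $L$ is the Jacobi operator of $\Sigma^\circ$.*

*Proof.* The claim about $F$, and all claims away from $S$, follow from (3) and the composition fact. So we work in coordinates on a thin collar where $\chi=1$.

Let $A$ and $A'$ be $C^\ell$ maps from the parameters $(g,x,b)$ into the algebra $C^{0,\alpha}_0$. Write $A\equiv A'$ if $A-A'$ is a $C^\ell$ map into the ideal $C^{0,\alpha}_\alpha$. The identity
$$\phi(A)-\phi(A')=\Big(\int_0^1D\phi\big(A'+t(A-A')\big)\,dt\Big)(A-A')$$
shows that $A\equiv A'$ implies $\phi(A)\equiv\phi(A')$. This holds for smooth $\phi$, and also for $\phi=g$.

Regard functions on $S$ as functions on the collar. A function in $C^{0,\alpha}(S)$ has oscillation and rescaled Hölder seminorm $O(r^\alpha)$ on a ball of radius comparable to $r$. Hence (3) gives, with $c=(a,q)$,
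$$R\xi\equiv\xi,\qquad \partial_yR\xi\equiv\partial_y\xi,\qquad \partial_rR\xi\equiv0,\qquad r\partial^2R\xi\equiv0,$$
$$Rc\equiv c,\qquad r\partial Rc\equiv0,\qquad r^2\partial^2Rc\equiv0 .$$

In Fermi coordinates, $F-F_0$ is a smooth matrix function of $(F_0,u)$ applied to $u$. So
$$F=\big(y,\ R\xi+r\Theta(y,\omega;Rc)\big)+u',$$
where $u'$, which includes $w$, is a $C^\ell$ map into $C^{2,\alpha}_{1+\alpha}$. Write $\Theta_*=\Theta(y,\omega;c(y))$. Differentiating, we find
$$F\equiv(y,\xi),\quad \partial_yF\equiv(I,\partial_y\xi),\quad \partial_rF\equiv(0,\Theta_*),\quad r^{-1}\partial_\omega F\equiv(0,\partial_\omega\Theta_*).\tag{5}$$
This proves the claim about $dF$. In the same way, $r\partial(e_jF)\equiv0$, and $\partial_\omega(e_jF)$ is equivalent to the $\omega$-derivative of the corresponding right side of (5).

For each fixed $y$, consider the frozen cone
$$F_*(y',r,\omega)=\big(y',\ d\xi(y)y'+r\Theta(y,\omega;c(y))\big)$$
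in the constant metric $g_*=g(y,\xi(y))$. Let the $e_i$ act on $F_*$ in the variables $(y',r,\omega)$. We have shown that
$$\big(g(F),\ e_iF,\ re_ie_jF\big)\equiv\big(g_*,\ e_iF_*,\ re_ie_jF_*\big).\tag{6}$$

The cone $F_*$ is $g_*$-minimal. Indeed, by the definition of $q$, the $g_*$-orthogonal projection maps $(E_y,q(y))$ isometrically onto the orthogonal complement of the graph of $d\xi(y)$. So the image of $F_*$ is the orthogonal product of that plane with a minimal cone.

Let $\gamma_{ij}=g(e_iF,e_jF)$, and let $\mathrm{Chr}_g$ denote the Christoffel symbols. Then $H_g(F)$ is the $g$-normal part of $\gamma^{ij}\big(e_ie_jF+\mathrm{Chr}_g(e_iF,e_jF)\big)$. Thus, for fixed smooth functions $\Phi$ and $\Phi_1$,
$$rH_g(F)=\Phi\big(g(F),e_iF,re_ie_jF\big)+r\,\Phi_1\big(g(F),Dg(F),e_iF\big).$$
The function $\Phi$ vanishes at the right side of (6), because $F_*$ is minimal. Also $r\in C^{0,\alpha}_\alpha$. Hence $rH_g(F)\equiv0$, which is the claim about $\mathfrak h$.

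At $(\bar g,0)$ the map $F$ is the inclusion. By (4) and $\psi_y(a)=O(|a|^2)$, the normal part of $D_xF(\bar g,0)x$ is $Tx$. The usual linearization of the mean curvature at a minimal submanifold gives $D_x\mathfrak h(\bar g,0)=LT$. ∎

We record two consequences. First, the $g$-normal spaces of $F$ are uniformly close to the normal spaces of $\Sigma^\circ$. So $(\cdot)^\perp$ is uniformly invertible on them, and $\mathfrak h=0$ if and only if $F$ is minimal.

Second, $F$ extends continuously to $S$ by $y\mapsto\xi(y)$, and
$$\|F-\mathrm{id}\|_{\mathrm{Lip}(\Sigma)}\le C\big(\|g-\bar g\|_{C^3}+\|x\|_X\big).\tag{7}$$
Indeed, Proposition 5 bounds $F-\mathrm{id}$ and its differential, and intrinsic and extrinsic distances between nearby points of $\Sigma$ are comparable. For two points whose distance is much smaller than their values of $r$, this follows from (1) and the embeddedness of the links. Any other nearby pair can be joined by radial paths to $S$ and a path in $S$. In particular, $F$ is injective on $\Sigma$.

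## 4. The linear theory

From now on fix $0<\alpha<\delta$. Let $K$ be the space of bounded Jacobi fields on $\Sigma^\circ$. Orthogonality refers to $L^2(\Sigma^\circ)$.

**Proposition 6.** *The map $T$ is injective. The space $K$ is finite-dimensional and contained in $TX\subset Y$. The image of $LT$ is $\{f\in Y:f\perp K\}$.*

For $p\in S$, put $D_s=D_s(p)=\{|y-p|<s,\ 0<r<s\}$, where $|y-p|$ is measured with $\bar g(p)$. Define
$$\|U\|_s^2=s^{2-n}\int_{D_s}\big(|\nabla U|^2+r^{-2}|U|^2\big).$$
We use this notation both on $\Sigma^\circ$ and on the cylinder $\mathbb R^k\times C_p$.

A *model field* on the cylinder is a field $P^0=\xi(y)^\perp+ra$, with $\xi:\mathbb R^k\to E_p$ affine and $a\in\mathcal K_p$. Put
$$|P^0|_s=|\xi(p)|+s|d\xi|+s|a|.$$
The pair $(\xi,a)$ is determined by $P^0$. So, by scaling, $|P^0|_s$ is uniformly comparable to $\|P^0\|_s$.

**Lemma 7.** *Suppose $L_0h=0$ on $D_s$ and $\|h\|_s<\infty$. Then there is a model field $P^0$ with $|P^0|_s\le C\|h\|_s$ and*
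$$\|h-P^0\|_{\lambda s}\le C\lambda^{1+\delta}\|h\|_s\qquad(0<\lambda\le\tfrac14).$$

*Proof.* Assume $s=1$, $p=0$ and $\|h\|_1=1$. We use a removability fact, proved by the usual cutoff argument. Suppose $|\nabla\varphi|^2+r^{-2}\varphi^2$ is integrable and $\varphi$ is harmonic, or subharmonic, off an axis $\{r=0\}$ of codimension at least $3$. Then it is so across the axis.

*Low modes.* Let $\phi$ be a unit eigensection of $\Lambda_p$ with eigenvalue $\nu(\nu+m-2)$, where $\nu\in\{0,1\}$. The function $r^{-\nu}\int_{\Gamma_p}\langle h,\phi\rangle$ is annihilated by
$$\Delta_y+\partial_r^2+\frac{m-1+2\nu}{r}\partial_r .$$
By removability it is a harmonic function on a domain in $\mathbb R^k\times\mathbb R^{m+2\nu}$, radial in the second factor. Its derivatives on $D_{1/2}$ are bounded by constants, and its linear Taylor term at the origin involves only $y$.

Take its Taylor polynomial of degree $1-\nu$, multiply by $r^\nu\phi$, and sum over orthonormal bases of the two eigenspaces. The result is a model field $P^0$ with $|P^0|_1\le C$. If $h_{\rm low}$ is the projection of $h$ to these eigenspaces, then
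$$|h_{\rm low}-P^0|+r|\nabla(h_{\rm low}-P^0)|\le C\lambda^2\quad\text{on }D_\lambda .$$

*High modes.* Let $h'=h-h_{\rm low}$ and $\varphi(y,r)=\|h'(y,r,\cdot)\|_{L^2(\Gamma_p)}$. View $\varphi$ as a function on a domain in $\mathbb R^k\times\mathbb R^m$. Kato's inequality gives $\Delta\varphi\ge\mu r^{-2}\varphi$ off the axis. So $\varphi$ is subharmonic, and $\varphi\le C_0$ on $D_{3/4}$.

Let $|y_0|\le\frac12$. By (2), for a large fixed $A\ge1$, the function
$$16C_0\big(Ar^{1+\delta}+|y-y_0|^2\big)+\epsilon r^{2-m}$$
is a supersolution of $\Delta-\mu r^{-2}$ on $\{|y-y_0|<\frac14,\ 0<r<\frac12\}$. It dominates $\varphi$ on the boundary and near the axis.

Apply the maximum principle, set $y=y_0$, and let $\epsilon\to0$. This gives $\varphi\le Cr^{1+\delta}$ on $D_{1/2}$. Rescaled interior estimates then give $|h'|+r|\nabla h'|\le Cr^{1+\delta}$ on $D_{1/4}$.

Since $\int_{D_\lambda}r^{-2}\le C\lambda^{n-2}$, the two pointwise bounds prove the lemma. ∎

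### Comparison with the cylinder

Let $Q$ and $Q_0$ be the second variation forms of $\Sigma^\circ$ and of the cylinder, that is, the bilinear forms of $-L$ and $-L_0$.

Let $V\in C_c^\infty(D_s)$. Since $\Lambda_p\ge0$, Hardy's inequality gives $Q_0(V,V)\ge\frac{(m-2)^2}4\int r^{-2}|V|^2$. We also have $Q_0(V,V)\ge\int|\nabla V|^2-C\int r^{-2}|V|^2$. Combining the two,
$$Q_0(V,V)\ge c\,s^{n-2}\|V\|_s^2.\tag{8}$$

Identify the two versions of $D_s$ by the coordinates $(y,r,\omega)$, and identify their normal bundles by projection. By (1), the two tangent frames $(e_i)$ and the two ambient metrics differ by $O(s^\delta)$ on $D_s$, together with their derivatives by the fields $re_i$. So the connections and second fundamental forms differ by $O(s^\delta/r)$.

For small $s$ the two versions of $\|\cdot\|_s$ are therefore uniformly equivalent, and
$$|Q(U,V)-Q_0(U,V)|\le Cs^\delta s^{n-2}\|U\|_s\|V\|_s\qquad(V\in C_c^\infty(D_s)).\tag{9}$$

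Let $\mathcal H$ be the Hilbert space of normal fields with $\int_{\Sigma^\circ}(|\nabla U|^2+r^{-2}|U|^2)<\infty$. Cutting off at $r\sim\epsilon$ shows that $C_c^\infty(\Sigma^\circ)$ is dense in $\mathcal H$. The weight $r^{-2}$ and Rellich's theorem make the inclusion $\mathcal H\subset L^2$ compact. By (8), (9) and a partition of unity,
$$Q(U,U)\ge c\|U\|_{\mathcal H}^2-C\|U\|_{L^2}^2.\tag{10}$$

We also note a uniqueness property:
$$\text{if }(R\xi+rRa)^\perp=O(r^{1+\alpha})\text{ over }p\in S,\text{ then }\xi(p)=0\text{ and }a(p)=0.\tag{11}$$
Indeed, (3) turns the hypothesis into $(\xi(p)+ra(p))^\perp=O(r^{1+\alpha})$. Letting $r\to0$ gives $\xi(p)^\perp=0$ on $C_p$, so $\xi(p)=0$. Dividing by $r$ then gives $a(p)=0$.

**Lemma 8.** *If $U\in\mathcal H$ and $LU=f\in Y$, then $U\in TX$.*

*Proof.* Assume $\|U\|_{\mathcal H}+\|f\|_Y\le1$. Work in a chart of $S$ with frames of $E$ and $\mathcal K$, and let $p$ range over a compact subset of the chart.

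Let $\mathcal P$ be the finite-dimensional space of fields $P=(\xi+ra)^\perp$ on $\Sigma^\circ$, where $\xi$ has affine coefficients and $a$ has constant coefficients in these frames. This space does not depend on $p$.

Each $P\in\mathcal P$ has an associated model field $P^0$ at $p$, and we put $|P|_s=|P^0|_s$. Then
$$\|P-P^0\|_s\le Cs^\delta|P|_s,\qquad \|LP\|_{C^{0,\alpha}_{\delta-1}}\le C|P|_1 .\tag{12}$$
The first bound follows from the comparison above. For the second, extend $\xi$ and $a$ to smooth global sections. Then locally $P=T(\xi,a,u)$ with $u=\mathcal O(r^2)$, and Proposition 5 applies with exponent $\delta$. In particular, $\|P\|_s$ is comparable to $|P|_s$ for small $s$.

*Step 1: expansion at a point.* Let $s_j=\lambda^js_0$ and $P_0=0$. Given $P_j\in\mathcal P$, put
$$s=s_j,\qquad W=U-P_j,\qquad \mathcal E_j=s^{-1-\alpha}\|W\|_s,\qquad A_j=1+s^{\delta-\alpha}|P_j|_1 .$$
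By (12), $|rLW|\le Cs^\alpha A_j$ on $D_s$. Hence
$$|Q(W,V)|\le Cs^{n-2}s^{1+\alpha}A_j\|V\|_s\qquad(V\in C_c^\infty(D_s)).$$

By (8), there is $V_0$ in the closure of $C_c^\infty(D_s)$ with $Q_0(V_0,V)=Q_0(W,V)$ for all such $V$. By (9),
$$\|V_0\|_s\le Cs^{1+\alpha}(s^\delta\mathcal E_j+A_j).$$

Apply Lemma 7 to $h=W-V_0$. Let $P\in\mathcal P$ correspond to the resulting model field, and set $P_{j+1}=P_j+P$. Since $U-P_{j+1}=(h-P^0)+V_0+(P^0-P)$, we get
$$|P_{j+1}-P_j|_{s_j}\le Cs_j^{1+\alpha}(\mathcal E_j+A_j),\qquad 
\mathcal E_{j+1}\le\big(C\lambda^{\delta-\alpha}+C_\lambda s_j^\delta\big)\mathcal E_j+C_\lambda A_j .$$

Choose $\lambda$, and then $s_0$, so that the coefficient of $\mathcal E_j$ in the second inequality is at most $\frac12$. Put $M_j=\max(\mathcal E_j,|P_j|_1,2C_\lambda,1)$. Using $|P|_1\le|P|_s/s$, we obtain
$$M_{j+1}\le\big(1+Cs_j^\alpha+Cs_j^{\delta-\alpha}\big)M_j .$$

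So $M_j$ is bounded uniformly in $j$ and $p$, and $|P_{j+1}-P_j|_{s_j}\le Cs_j^{1+\alpha}$. Summing these bounds, $P_j$ converges to some $P_p=(\xi_p+ra_p)^\perp$ with
$$|P_p|_1\le C,\qquad \|U-P_p\|_s\le Cs^{1+\alpha}\ \text{ on }D_s(p),\quad 0<s\le s_0.\tag{13}$$

*Step 2: regularity of the coefficients.* Let $s=|p-p'|$ be small. Then $D_s(p')\subset D_{Cs}(p)$. Applying (13) at both points bounds the norm of $P_p-P_{p'}$ on $D_s(p')$. This gives
$$|\xi_p(p')-\xi_{p'}(p')|+s|d\xi_p-d\xi_{p'}|+s|a_p-a_{p'}|\le Cs^{1+\alpha}.$$
Therefore $\xi(p):=\xi_p(p)$ is $C^{1,\alpha}$, with Taylor polynomial $\xi_p$ at $p$. Likewise $a(p):=a_p$ is $C^{0,\alpha}$.

*Step 3: the remainder.* Write
$$U-(R\xi+rRa)^\perp=(U-P_p)+\big(\xi_p-R\xi+r(a_p-Ra)\big)^\perp .$$
On $D_{s/2}(p)\cap\{r>s/4\}$, both terms have rescaled $C^{2,\alpha}$ norm at most $Cs^{1+\alpha}$. For the first term, use interior Schauder estimates with (12) and (13). For the second, use (3).

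These regions cover the collar, so the left side lies in $C^{2,\alpha}_{1+\alpha}$ there. By (11), the sections $\xi$ and $a$ found in different charts agree. Interior regularity away from $S$ completes the proof. ∎

*Proof of Proposition 6.* Injectivity of $T$ follows from (11). Fields in $TX$ lie in $C^{2,\alpha}_0$, which is contained in both $Y$ and $\mathcal H$. By interior estimates, bounded Jacobi fields also lie in $C^{2,\alpha}_0$.

Conversely, by Lemma 8, the kernel of $Q$ on $\mathcal H$ lies in $TX$, so it consists of bounded fields. Hence this kernel equals $K$.

By (10) and the compactness of $\mathcal H\subset L^2$, the Fredholm alternative applies to $Q$. Each $f\in Y$ defines a bounded functional on $\mathcal H$, because $rf$ is bounded. So $K$ is finite-dimensional, and $LU=f$ has a solution $U\in\mathcal H$ exactly when $f\perp K$. By Lemma 8, that solution lies in $TX$. ∎

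## 5. Proof of Theorem 1

We shrink $\mathcal U$ finitely many times below.

**Step 1: reduction.** For $(x,\sigma)\in X_b\times K_b$, consider the system
$$\mathfrak h_b(g,x)=\sigma,\qquad T_bx\perp K_b.\tag{14}$$
In a trivialization, the fields $\kappa_i=(\partial_{b_i}\iota_b)^\perp$ form a basis of $K_b$. They depend smoothly on $b$ as elements of $Y$.

At $g=\bar g$, the pair $(0,0)$ solves (14). By Proposition 6, the linearization in $(x,\sigma)$ is an isomorphism there.

Apply the implicit function theorem, using Proposition 5 with $\ell=1$ and the compactness of $B$. For all $g$ in a $C^3$-neighbourhood of $\bar g$ and all $b\in B$, we get a solution $(x(g,b),\sigma_g(b))$. It is unique in a ball of fixed radius, it is $C^1$ in $(g,b)$, and
$$\|x(g,b)\|_X\le C\|g-\bar g\|_{C^3}.\tag{15}$$

By uniqueness, the solution does not depend on the trivialization. Since $K_b\cong T_bB$, we may regard $\sigma_g$ as a vector field on $B$.

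For smooth $g$, Proposition 5 applies with every $\ell$. The solution is then smooth in $b$, and jointly smooth along finite-dimensional affine families of smooth metrics. Let $F_{g,b}$ be the corresponding map.

**Step 2: the reduced area.** Put $\mathfrak a_g(b)=\operatorname{Area}_g(F_{g,b})$. By Proposition 5 this is a smooth function on $B$, and we may differentiate under the integral.

The velocity $\partial_{b_i}F_{g,b}$ is bounded, and its gradient is $O(1/r)$. So the boundary term on $\{r=\epsilon\}$ in the first variation formula is $O(\epsilon^{m-1})$. Writing $\sigma_g=\sum_j\sigma_j\kappa_j$, we obtain
$$\partial_{b_i}\mathfrak a_g=-\int g\big(H_g(F_{g,b}),\partial_{b_i}F_{g,b}\big)=-\sum_j\mathsf M_{ij}\sigma_j,\qquad 
\mathsf M_{ij}=\int g\big(\hat\kappa_j,\partial_{b_i}F_{g,b}\big).$$
Here $\hat\kappa_j$ is the $g$-normal field along $F_{g,b}$ with $\hat\kappa_j^\perp=\kappa_j$, and the integrals use the induced measure.

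The matrix $\mathsf M$ is continuous in $(g,b)$. At $g=\bar g$ it is the Gram matrix of the $\kappa_i$, so it is invertible for $g\in\mathcal U$.

Thus the critical points of $\mathfrak a_g$ are exactly the zeros of $\sigma_g$, and these are exactly the $b$ for which $F_{g,b}$ is minimal. There are at least $LSN(B)$ of them. Moreover, $\mathfrak a_g$ is Morse exactly when all zeros of $\sigma_g$ are nondegenerate.

**Step 3: distinctness.** For $f\in C^\infty(M)$, let $I_f(g,b)$ be the integral of $f$ over $F_{g,b}(\Sigma_b^\circ)$ with respect to $\bar g$-area. This is a $C^1$ function of $(g,b)$.

The functions $I_f(\bar g,\cdot)$ separate points of $B$, because the $\Sigma_b$ are distinct. They also separate tangent vectors. Indeed, the derivative in the direction $\kappa\in K_b$ is $\int\langle\nabla f,\kappa\rangle$, and $(\nabla f)^\perp$ can be any compactly supported smooth normal field.

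So finitely many of the $I_f(\bar g,\cdot)$ embed $B$ in a Euclidean space. Embeddings are $C^1$-open, so the same functions embed $B$ for $g\in\mathcal U$. Hence distinct values of $b$ give distinct images.

**Step 4: genericity.** Let $f$ be supported away from $S_b$. The metric variation $f\bar g$ does not change $q$, and
$$D_g\mathfrak h_b(\bar g,0)[f\bar g]=-\tfrac n2(\nabla f)^\perp .$$
By (14) and Proposition 6, the corresponding variation of $\sigma_g(b)$ is the $L^2$-projection of this field to $K_b$. These projections fill $K_b$.

By compactness and continuity, there is a finite-dimensional space $\mathcal V$ of smooth symmetric tensors such that $D_g\sigma_g(b):\mathcal V\to T_bB$ is onto for all $(g,b)\in\mathcal U\times B$.

Fix $g\in\mathcal U$. By parametric transversality, $\sigma_{g+v}$ has only nondegenerate zeros for almost every small $v\in\mathcal V$. So the metrics for which $\mathfrak a_g$ is Morse are $C^\infty$-dense in $\mathcal U$. They form an open set, because $\sigma$ is $C^1$ and $B$ is compact. Each such metric gives at least $MN(B)$ solutions.

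**Step 5: the solutions are edge submanifolds.** Fix $g\in\mathcal U$ and a zero $b$ of $\sigma_g$. Write $x(g,b)=(\xi,a,u)$.

Choose finitely many vector fields that span $TZ$ and project to vector fields on $S$. Let $\zeta_t$ be the composition of their flows, with $t=(t_1,t_2,\dots)$. Extend $(r,\theta)\mapsto(r,\zeta_t\theta)$ to diffeomorphisms of $\Sigma_b^\circ$ by cutting off the flows outside the support of $\chi$.

By (1), these diffeomorphisms form a trivialization of the *constant* family $t\mapsto\Sigma_b$. The pulled-back fields $\kappa_i$ depend smoothly on $t$ in $Y$, because $\kappa_i=\mathcal O(1)$.

Proposition 5 and the implicit function theorem give a solution of (14) in this trivialization that is smooth in $t$ and equals $x(g,b)$ at $t=0$. Transported back to $X_b$, it lies in the uniqueness ball of Step 1, by (15). So it is the pull-back of $x(g,b)$.

The pull-backs of $\xi$, $a$ and $u$ therefore depend smoothly on $t$ in their Banach spaces. It follows that $\xi$ and $a$ are smooth, and hence so is $q$. It also follows that every $Z$-derivative of $u$ lies in $C^{2,\alpha}_{1+\alpha}$.

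Next consider $r\mathfrak h=0$ as a quasilinear system for $u/r$, in the derivatives $r\partial_r$, $r\partial_y$ and $\partial_\omega$. Its coefficients now have bounded derivatives of all orders in $(\log r,\theta)$. Its value at $u=0$ is $\mathcal O(r^\delta)$, by the computation in Proposition 5.

The coefficient of $(r\partial_r)^2(u/r)$ is uniformly invertible. Solve for this term and induct on the number of $r\partial_r$-derivatives. This gives $u=\mathcal O(r^{1+\alpha})$, and therefore
$$F=\big(y,\ \xi(y)+r\Theta(\theta;a(y),q(y))\big)+\mathcal O(r^{1+\alpha}).$$

It remains to put this in the form (1). In $g$-Fermi coordinates about the smooth submanifold $S_\xi$, it reads
$$F=\big(y+\mathcal O(r),\ r\Theta'(\theta)+\mathcal O(r^{1+\alpha})\big),$$
where $\Theta'$ is the component of $\Theta$ that is $g$-normal to $S_\xi$. Let $Z'=\{\Theta'/|\Theta'|\}$, and project $F$ in each fibre to the nearest point $r'\theta'$ of the cone over $Z'$.

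The map $(\log r,\theta)\mapsto(\log r',\theta')$ differs by $\mathcal O(r^\alpha)$ from the diffeomorphism $(\log r+\log|\Theta'|,\ \Theta'/|\Theta'|)$. So it is invertible for small $r$, with the same kind of estimates. This gives (1) with exponent $\alpha$. Since $F$ is injective, $F(\Sigma_b)$ is a minimal edge submanifold of $(M,g)$.

Its link at $\xi(y)$ is congruent to the graph of $a(y)+\psi_y(a(y))$ over $\Gamma_y$. Together with (7) and (15), this gives the asserted closeness.

Finally, suppose that $\mathcal K_y$ consists of rotation fields. Then the orbit of $\Gamma_y$ under rotations has the same dimension as the family of Lemma 4, so it contains a neighbourhood of $\Gamma_y$ in that family. The new link is therefore congruent to $\Gamma_y$. ∎

## 6. Consequences

### Isometry orbits

Suppose that $\Sigma$ is minimal, satisfies (L), and has all its bounded Jacobi fields induced by Killing fields. Local sections of $G\to G/G_\Sigma$ show that its orbit is a smooth family. The map $T_bB\to K_b$ is onto by assumption.

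It is also injective. Suppose a Killing field is tangent to $\Sigma^\circ$. Its $E_y$-component $v$ at a point $y\in S$ satisfies $v^\perp=0$ on $C_y$, so $v=0$. Its flow then preserves $S$ and $\Sigma^\circ$, and so lies in $G_\Sigma$.

Hence Theorem 1 applies with $B=G/G_\Sigma$.

### Theorem A of [CLW2] is a special case

Assume the hypotheses of that theorem. If $n=2$, a link of index $N$ must be two disjoint great circles in $\mathbb S^3$. Its nullity is $8>\dim O(4)$, so in this case $S$ is empty.

If $n\ge3$, then (L) holds with $k=0$. Near a point with a multiplicity-one tangent cone whose link is smooth and integrable, a minimal submanifold is a graph over that cone with decay $O(r^{1+\delta})$ [AA, AS, Si1]. Interior estimates then give (1).

By Proposition 6, near each singular point a bounded Jacobi field is the normal part of a translation plus a rotation, up to an error $\mathcal O(r^{1+\alpha})$. It therefore lies in the augmented Sobolev space used in [CLW2] for weights close to $1$. The kernel there is the same for all admissible weights, since their range contains no indicial root. So every bounded Jacobi field comes from a Killing field, and the previous paragraph on orbits applies.

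### Proof of Corollary 2

The Veronese $\mathbb{KP}^2\subset\mathbb S^{3d+1}$ has index $3d+2$, and all its Jacobi fields come from rotations ([Ka], [RS]; see [CLW2, Appendix B]).

In a larger sphere, the Jacobi operator in each additional normal direction is $-\Delta-2d$. The coordinate functions of the Veronese embedding span the first nonzero eigenspace of $-\Delta$, with eigenvalue $2d$. So each additional direction adds one to the index, and adds only rotation fields to the kernel.

Thus $\Sigma$ is a minimal edge submanifold satisfying (L), with $S=\mathbb S^k$, $m=2d+1$ and $w=0$.

Let $U$ be a bounded Jacobi field on $\Sigma^\circ$. Its $1$-homogeneous extension $h$ is a Jacobi field on $\mathbb R^{k+1}\times C_{\mathbb K}$, bounded on bounded sets. Interior estimates give $\|h\|_1<\infty$. Lemma 7 and homogeneity then force
$$h=(Ay)^\perp+ra,$$
with $A$ linear and $a$ a Jacobi field of the link.

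The first term is the normal part of the Killing field $(y,z)\mapsto(-A^{\mathsf T}z,Ay)$. The second comes from a rotation in $z$. So Theorem 1 applies to the orbit of $\Sigma$.

For the counts, take $\mathbb K=\mathbb R$ and $k=n-3$. The stabilizer of the Veronese surface in $O(5)$ is $SO(3)$, so
$$B=O(N+1)\big/\big(O(n-2)\times SO(3)\times O(N-n-2)\big).$$
This is the Grassmann bundle of $(n-2)$-planes in a vector bundle of rank $N-4$ over $B'=V_5(\mathbb R^{N+1})/SO(3)$. The closed manifold $B'$ has dimension $5N-13$.

We use $\mathbb Z_2$ coefficients. The Stiefel manifold $V_5(\mathbb R^{N+1})$ is $(N-5)$-connected. Hence
$$H^*(BSO(3))=\mathbb Z_2[w_2,w_3]\to H^*(B')$$
is injective in degrees at most $N-4$.

In particular $w_2^{\lfloor(N-4)/2\rfloor}\ne0$. By Poincaré duality, the cup-length of $B'$ is at least $\lfloor N/2\rfloor-1$.

There are at least $(N-4)^2/12$ monomials in $w_2,w_3$ of degree at most $N-4$, and $N-4<\frac12\dim B'$. By duality again, $\dim H^*(B')\ge(N-4)^2/6$.

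By the Leray–Hirsch theorem, $H^*(B)$ is a free $H^*(B')$-module of rank $\binom{N-4}{n-2}$. The cup-length bound for $LSN(B)$ and the Morse inequalities for $MN(B)$ now give the stated counts. ∎

### Proof of Corollary 3

Let $\rho$ be the distance to $\Sigma$. Choose a smooth $\eta\ge0$, supported in a thin tubular neighbourhood of a compact part of $\Sigma^\circ$, such that $\int_\Sigma\eta|\kappa|^2>0$ for all nonzero $\kappa\in K$. This is possible because $K$ is finite-dimensional.

In the metric $g_t=e^{t\eta\rho^2}\bar g$, the set $\Sigma$ is still a minimal edge submanifold with the same links. Its second variation form is
$$Q_t(U,V)=Q(U,V)+nt\int_\Sigma\eta\langle U,V\rangle .$$

We claim that $Q_t$ has trivial kernel on $\mathcal H$ for small $t\ne0$. Otherwise there are nonzero $t_j\to0$ and $U_j\in\ker Q_{t_j}$ with $\|U_j\|_{L^2}=1$. By (10), a subsequence converges weakly in $\mathcal H$ and strongly in $L^2$ to a nonzero $\kappa\in K$. But
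$$0=Q_{t_j}(U_j,\kappa)=nt_j\int\eta\langle U_j,\kappa\rangle ,$$
so $\int\eta|\kappa|^2=0$. This is a contradiction.

Hence $\{\Sigma\}$ is a nondegenerate one-point family in $(M,g_t)$ for all small $t\neq0$. Theorem 1, applied at these metrics, shows that $\Sigma$ is observable.

For the converse, suppose that $S$ is finite and some link has index different from $N$. That index exceeds $N$, because the translation fields always contribute $N$. All sufficiently close minimal links then also have index greater than $N$.

By [CLW1, Theorem 1.1], there is a residual set of smooth metrics with the following property. If every singular point of a stationary integral varifold has a multiplicity-one tangent cone with smooth link, then all those links have index $N$. A residual set meets every nonempty open set, so $\Sigma$ is not observable. ∎
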